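\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Standing waves beyond the critical rotation speed]
{Multiplicity, asymptotics and spectral stability of standing waves for the Gross--Pitaevskii equation beyond the critical rotation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
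We consider the three-dimensional Gross--Pitaevskii equation in an anisotropic harmonic trap that rotates faster than both of its planar frequencies. The linear part is then unbounded from below and its eigenvalues are typically dense in $\R$. For almost every such speed, for either sign of the interaction and for \emph{every} mass $c>0$, we construct a continuum of finite energy standing waves of mass $c$ with distinct frequencies. No mass is excluded, although the problem has small divisors. For small $c$ we find such waves near a Gaussian. Outside a set of masses of density zero at the origin, we also obtain a Schwartz standing wave that is spectrally stable, although its Morse index is infinite. The variational theory of Luo and Yang and of other authors stops at the smaller planar frequency.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns standing waves of prescribed mass for the rotating Gross--Pitaevskii equation
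\begin{equation}\label{GP}
i\partial_t\psi=H\psi-a|\psi|^2\psi,\qquad
H=-\frac12\Delta+\frac12\sum_{j=1}^3\gamma_j^2x_j^2-\Omega L_3,\qquad (t,x)\in\R\times\R^3 .
\end{equation}
Here $L_3=-i(x_1\partial_{x_2}-x_2\partial_{x_1})$ is the angular momentum, $\Omega>0$ is the rotation speed, $a\ne0$, and the trap frequencies satisfy $0<\gamma_1<\gamma_2$ and $\gamma_3>0$.

Equation \eqref{GP} models a Bose--Einstein condensate in the frame of a rotating elliptic trap. The interaction is attractive for $a>0$ and repulsive for $a<0$. The anisotropy is what stirs the gas: if $\gamma_1=\gamma_2$, a change of frame removes the rotation term \cite{AMS}. Once $\Omega>\gamma_2$, the centrifugal force exceeds the trapping force in every planar direction. Recati, Zambelli and Stringari \cite{RZS} nevertheless predicted, in the Thomas--Fermi approximation, that stationary condensates exist at such \emph{overcritical} speeds. See \cite{MCBD} for experiments on stationary states in rotating elliptic traps.

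We write $\|\cdot\|_p$ for the $L^p$ norm and $\la\cdot,\cdot\ra$ for the $L^2$ product, linear in the first entry. We set $\N=\{0,1,\dots\}$ and
\[
\Sigma=\{u\in H^1(\R^3,\mathbb C):|x|u\in L^2\},\qquad S(c)=\{u\in\Sigma:\|u\|_2^2=c\}.
\]
Constants $C$ may depend on $\gamma_j$, $\Omega$ and $a$. A standing wave of mass $c$ is a solution $e^{-i\omega t}u(x)$ of \eqref{GP} with $u\in S(c)$. Thus $u$ is a weak solution of
\begin{equation}\label{SW}
Hu-a|u|^2u=\omega u,
\end{equation}
that is, a critical point on $S(c)$ of the energy $\la Hu,u\ra-\frac a2\|u\|_4^4$. The frequency $\omega\in\R$ is unknown.

For $\Omega<\gamma_1$ the form $\la Hu,u\ra$ is equivalent to $\|u\|_\Sigma^2$, and the existence theory rests on this fact. Arbunich, Nenciu and Sparber \cite{ANS} obtained a stable set of minimizers for repulsive and for mass-subcritical attractive interactions. Guo, Luo and Yang \cite{GLY} treated the planar mass-critical problem. The mass-supercritical range, which contains \eqref{GP} with $a>0$, was studied by X.~Luo and T.~Yang \cite{LY} using ideas from \cite{BBJV,BJ}; see also \cite{AH}. For small mass they found local minimizers, compared them with the Gaussian and proved that they form a stable set. Under a further restriction on $\Omega$ they found a second solution, of mountain pass type. Dinh \cite{Dinh} reached the critical speed $\Omega=\gamma_1$ in axially symmetric traps.

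For $\Omega>\gamma_1$, the rigorous results on standing waves that we know of are negative; see the survey in \cite[Section 1.2]{Dinh}. The energy has no minimizer \cite{BWM}. For $\gamma_1\le\Omega\le\gamma_2$ the center of mass of a typical solution escapes to infinity \cite{ANS}. For $\Omega>\gamma_2$ the center of mass stays bounded, but to our knowledge no standing wave has been constructed. This is the regime we study.

Let $\Omega>\gamma_2$ and define $\nu_\pm>0$ by
\[
\nu_\pm^2=\Omega^2+\frac{\gamma_1^2+\gamma_2^2}{2}\pm\sqrt{\frac{(\gamma_2^2-\gamma_1^2)^2}{4}+2\Omega^2(\gamma_1^2+\gamma_2^2)}.
\]
By Lemma \ref{normal} below, $H$ has an orthonormal basis of eigenfunctions $\phi_k$, $k\in\N^3$, with
\begin{equation}\label{spec}
H\phi_k=\lambda_k\phi_k,\qquad \lambda_k=\lambda_0+\nu_1k_1-\nu_2k_2+\gamma_3k_3,\qquad\{\nu_1,\nu_2\}=\{\nu_+,\nu_-\}.
\end{equation}
The function $\phi_0$ is a complex Gaussian. We put $q_k=\|\phi_k\|_4^4$. Because of the minus sign in \eqref{spec}, the spectrum of $H$ is typically all of $\R$. There is then no spectral gap for a variational argument and no isolated eigenvalue to bifurcate from. We assume that for each $\eps>0$ there is $c_\eps>0$ such that
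\begin{equation}\label{D}\tag{D}
|\ell_1\nu_++\ell_2\nu_-+\ell_3\gamma_3|\ge c_\eps|\ell|^{-2-\eps}\qquad\text{for all }\ell\in\Z^3\setminus\{0\}.
\end{equation}
\emph{For every trap, \eqref{D} holds for almost every $\Omega>\gamma_2$} (Lemma \ref{arith}). Our main result is the following.

\begin{theorem}\label{T1}
Let $a\neq0$, and let $\Omega>\gamma_2$ satisfy \eqref{D}. Then for every $c>0$, equation \eqref{GP} has a continuum of standing waves of mass $c$ with pairwise distinct frequencies.

More precisely, for each integer $n\ge n_0(c)$ there is a Cantor set $\mathcal C_{c,n}\subset\R$ such that \eqref{SW} has a solution $u\in S(c)\cap L^\infty$ for every $\omega\in\mathcal C_{c,n}$. As $n\to\infty$, uniformly on $\mathcal C_{c,n}$,
\[
\|u-\sqrt c\,\phi_{(0,0,n)}\|_2\to0,\qquad \omega=\lambda_0+n\gamma_3-ac\,q_{(0,0,n)}(1+o(1)).
\]
\end{theorem}

For small mass there are also solutions near the Gaussian. They are the overcritical counterpart of the local minimizers of \cite{LY}.

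\begin{theorem}\label{T2}
Let $a$ and $\Omega$ be as in Theorem \ref{T1}. For every sufficiently small $c>0$ there is a Cantor set of frequencies $\omega$ for which \eqref{SW} has a solution $u\in S(c)\cap L^\infty$ with
\[
\|u-\sqrt c\,\phi_0\|_\Sigma\le Cc^{3/4},\qquad |\omega-\lambda_0+aq_0c|\le Cc^{5/4}.
\]
\end{theorem}

We turn to stability. Linearizing \eqref{GP} at a standing wave gives
\begin{equation}\label{lin}
i\partial_t\zeta=(H-\omega-2a|u|^2)\zeta-au^2\bar\zeta .
\end{equation}
Write this as $i\partial_t(\zeta,\bar\zeta)=\mathcal B(\zeta,\bar\zeta)$. The wave is \textbf{spectrally stable} if the spectrum of the Bogoliubov operator $\mathcal B$ on $L^2\times L^2$ is real.

\begin{theorem}\label{T3}
Let $a$ and $\Omega$ be as in Theorem \ref{T1}. There is a set $\mathcal G\subset(0,\infty)$ with $\operatorname{meas}((0,\mu)\setminus\mathcal G)=O(\mu^2)$ as $\mu\to0$ and with the following property. For each $c\in\mathcal G$ there is a spectrally stable standing wave $e^{-i\omega_ct}u_c$ of mass $c$, with $u_c$ in the Schwartz class, such that
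\[
\|u_c-\sqrt c\,\phi_0\|_\Sigma\le Cc^{3/2},\qquad |\omega_c-\lambda_0+aq_0c|\le Cc^2.
\]
\end{theorem}

\noindent\textbf{Remark 1.1} The Hessian of the energy at $u_c$ has infinitely many positive and infinitely many negative directions. The stability in Theorem \ref{T3} is therefore gyroscopic, and the conservation law argument of \cite{LY} cannot detect it. We do not prove orbital stability. Nor do we treat the speeds that violate \eqref{D}, or the strongly interacting states of \cite{RZS}.\medskip

Let us describe the proofs. We call $\la k\ra=1+k_1+k_2+k_3$ the size of the mode $\phi_k$. A mode of large size $K$ whose eigenvalue is much smaller than $K$ lives at distance of order $\sqrt K$ from the origin. So the modes responsible for small divisors interact very weakly with a localized state.

The usual treatment of small divisors would now discard the masses whose frequency is too close to an eigenvalue. We keep the mass and change the solution instead. Suppose that an approximate solution falls short of the mass $c$ by slightly more than $K^{-2}$. The eigenvalues of the modes of size $K$ have spacing about $K^{-2}$. We move the frequency next to one of them and put the missing mass into that mode. By \eqref{D}, this keeps the frequency away from all other eigenvalues up to a size beyond $K$. After a Newton correction we can leave a much smaller deficit and repeat. Each step changes the solution by about $K^{-1/2}$ in $\Sigma$ and offers two choices, which produces a Cantor set.

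To start the iteration at an arbitrary mass we use $\phi_{(0,0,n)}$, which is long and thin and has small amplitude. For Theorem \ref{T3} we show, scale by scale, that modes of opposite Krein signature stay apart for most masses.\medskip

\noindent\textbf{Remark 1.2} Galerkin truncation and the variation of eigenvalues are standard in small divisor problems; see Craig and Wayne \cite{CW} and Berti and Bolle \cite{BB}. Albanese and Fr\"ohlich \cite{AF} constructed standing waves in the dense point spectrum of random lattice operators. These works give solutions for Cantor sets of amplitudes. Secondary branches that carry a resonant high mode were explored for the cubic wave equation, largely numerically, by Ficek and Maliborski \cite{FM}. Our construction may be viewed as passing through infinitely many such branches in order to reach a prescribed mass.\medskip

Section 2 contains the linear theory and a finite-dimensional bifurcation lemma. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

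\section{Preliminary Results}

From now on $\Omega>\gamma_2$, and we fix
\[
\sigma=1/100,\qquad S=10^8.
\]
Let $h_j$ be the normalized Hermite functions, let $\check u(x)=u(x_1,-x_2,x_3)$, and write $H=H_\perp+\frac12(-\partial_{x_3}^2+\gamma_3^2x_3^2)$. The facts about Hermite and Laguerre functions used below are in \cite{Th}.

\begin{lemma}\label{normal}
There is an orthonormal basis of Schwartz functions
\[
\phi_k(x)=\varphi_{(k_1,k_2)}(x_1,x_2)\,\gamma_3^{1/4}h_{k_3}(\sqrt{\gamma_3}\,x_3)
\]
that satisfies \eqref{spec} and
\begin{equation}\label{sup}
\check\phi_k=\bar\phi_k,\qquad \|\phi_k\|_\infty\le C(1+k_3)^{-1/12},\qquad C^{-1}\la k\ra^{-3/2}\le q_k\le\|\phi_k\|_\infty^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take the Fourier transform in $x_2$, with dual variable $y_2$, and put $y_1=x_1$ and $D=-i\nabla_y$. Then $H_\perp$ becomes $\frac12D\cdot TD+\frac12y\cdot Wy$, where
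\[
T=\begin{pmatrix}1&-\Omega\\-\Omega&\gamma_2^2\end{pmatrix},\quad
W=\begin{pmatrix}\gamma_1^2&-\Omega\\-\Omega&1\end{pmatrix},\quad
TW=\begin{pmatrix}\gamma_1^2+\Omega^2&-2\Omega\\-\Omega(\gamma_1^2+\gamma_2^2)&\gamma_2^2+\Omega^2\end{pmatrix}.
\]
The eigenvalues of $TW$ are $\nu_\pm^2$. Its eigenvectors have no zero component, and they are orthogonal for the indefinite form $T^{-1}$. After ordering and scaling them we get a real matrix $G$ with
\[
G^{-1}TG^{-\top}=G^\top WG=\operatorname{diag}(\nu_1,-\nu_2),
\]
and neither $G$ nor $G^{-1}$ has a zero entry. In the variable $z=G^{-1}y$,
\[
H_\perp=\frac{\nu_1}2(-\partial_{z_1}^2+z_1^2)-\frac{\nu_2}2(-\partial_{z_2}^2+z_2^2).
\]
We therefore take $\varphi_j=(2\pi|\det G|)^{-1/2}\int e^{ix_2y_2}h_{j_1}(z_1)h_{j_2}(z_2)\,dy_2$. Then $\check\phi_k=\bar\phi_k$, and $\|\varphi_j\|_\infty\le C$ by the Cauchy--Schwarz inequality. The second estimate in \eqref{sup} follows from $\|h_n\|_\infty\le C(1+n)^{-1/12}$. Since $\|x\phi_k\|_2^2\le C\la k\ra$, half of the mass of $\phi_k$ lies in a ball of volume $C\la k\ra^{3/2}$. This gives the lower bound for $q_k$.
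\end{proof}

Define $\cN\phi_k=\la k\ra\phi_k$ and $\cN_\perp\phi_k=(1+k_1+k_2)\phi_k$. Let $X^s$ be the space with norm $|u|_s=\|\cN^su\|_2$. Partial Fourier transforms and linear changes of variables preserve the Hermite--Sobolev spaces. Hence
\begin{equation}\label{equiv}
|u|_s\asymp\|u\|_{H^{2s}}+\||x|^{2s}u\|_2 ,
\end{equation}
and in particular $X^{1/2}=\Sigma$. For integers $s\ge1$, the Moser and Sobolev inequalities give
\begin{gather}
|uv|_s\le C_s(\|u\|_\infty|v|_s+|u|_s\|v\|_\infty),\label{tame}\\
\|u\|_\infty\le C\|u\|_2^{1/4}|u|_1^{3/4},\qquad \||x|^{2s-2}u\|_\infty\le C_s|u|_s.\label{sob}
\end{gather}
Inequality \eqref{tame} also holds for the norms $\|\cN_\perp^su\|_2$, by its planar version on each slice $x_3=\text{const}$.

Let $X_\R$ be the real Hilbert space spanned by the $\phi_k$, that is, $X_\R=\{u\in L^2:\check u=\bar u\}$. All our solutions lie in $X_\R$. Put $F(u)=au^2\check u$. This map is holomorphic, and on bounded elements of $X_\R$ it equals $a|u|^2u\in X_\R$. For such $u$, the operator $F'(u)y=a(2|u|^2y+u^2\bar y)$ is bounded and symmetric on $X_\R$.

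\begin{lemma}\label{arith}
Condition \eqref{D} holds for almost every $\Omega>\gamma_2$. It has the following consequences.
\begin{itemize}
\item[(i)] If $j\ne k$ and $j_1+j_2,\ k_1+k_2\le R$ with $R\ge1$, then $|\lambda_j-\lambda_k|\ge C_\eps^{-1}R^{-2-\eps}$.
\item[(ii)] For large $K$, each interval of length $K^{-2+\sigma/2}$ in $[-\sqrt K,\sqrt K]$ contains some $\lambda_k$ with $\la k\ra\le K$ and $k_3\ge K/C$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the theorem of Kleinbock and Margulis \cite{KM}: if $f_1,f_2$ are real-analytic on an interval and $1,f_1,f_2$ are linearly independent over $\R$, then at almost every point, for each $\eps>0$, the inequality $|\ell_1f_1+\ell_2f_2+\ell_3|\le|\ell|^{-2-\eps}$ has finitely many integer solutions. We apply it to $\nu_\pm/\gamma_3$. Since $\nu_\pm/\Omega\to1$ as $\Omega\to\infty$, a linear relation would make $\nu_+-\nu_-$ constant. But
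\[
(\nu_+-\nu_-)^2=\gamma_1^2+\gamma_2^2+2\Omega^2-2\sqrt{(\Omega^2-\gamma_1^2)(\Omega^2-\gamma_2^2)}
\]
has the different limits $\gamma_1^2+3\gamma_2^2$ at $\gamma_2$ and $2\gamma_1^2+2\gamma_2^2$ at $\infty$. This proves the first claim.

Part (i) follows from \eqref{D}, since $|\lambda_j-\lambda_k|\le1$ implies $|j-k|\le CR$.

Part (ii) is a classical transference argument. Put $\nu=(\nu_1,-\nu_2,\gamma_3)$. The convex body
\[
\mathcal D=\{y\in\R^3:|y_1|,|y_3|\le R,\ |\nu\cdot y|\le R^{-2}\}
\]
has volume independent of $R$. By \eqref{D}, its first minimum with respect to $\Z^3$ is at least $C_\eps^{-1}R^{-\eps}$. Minkowski's second theorem bounds the product of the three successive minima, so the third is at most $C_\eps R^{2\eps}$. Hence $\R^3=\Z^3+C_\eps R^{2\eps}\mathcal D$. Choose $y$ with $y_1=y_3=K/C$, for a large fixed $C$, such that $\lambda_0+\nu\cdot y$ is the midpoint of the interval. With $R=K^{1-3\eps}$ we obtain $k\in\Z^3$ with $|k-y|=o(K)$ and $|\nu\cdot(k-y)|\le C_\eps K^{-2+8\eps}$. For small $\eps$, this $k$ lies in $\N^3$ and has the required properties.
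\end{proof}

We assume \eqref{D} in the rest of the paper. The next lemma is an Agmon estimate.

\begin{lemma}\label{remote}
There is $\theta>0$ such that every mode with $\lambda_k\le\theta\la k\ra$, which we call \emph{remote}, satisfies
\begin{equation}\label{agmon}
\|\phi_k\|_{L^2(|x|^2\le\theta\la k\ra)}\le Ce^{-\theta\la k\ra}.
\end{equation}
If $z$ lies in the closed span of the remote modes with $\la k\ra>L$, then for integers $s\ge3$,
\begin{equation}\label{decouple}
\|fz\|_2\le C_sL^{3-s}|f|_s\|z\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
As quadratic forms,
\begin{equation}\label{lower}
H\ge-\tfrac14\Delta-\Omega^2|x|^2,
\end{equation}
and $\cN\le C(-\Delta+|x|^2)$. So for a large $\beta$, the operator $P=\beta H-\cN$ satisfies $P\ge-C_1|x|^2$. It is a symmetric second order differential operator with constant leading coefficients. Moreover $P\phi_k=E\phi_k$ with $E\le-\la k\ra/2$, provided $\theta\le1/(2\beta)$. After enlarging $C_1$, integration by parts gives, for bounded real Lipschitz $f$,
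\[
\la(P-E)e^f\phi_k,e^f\phi_k\ra\le C_1\int|\nabla f|^2e^{2f}|\phi_k|^2 .
\]
Take $r^2=\la k\ra/(8C_1)$ and $f=\frac12(r^2-|x|^2)_+$. Then
\[
\frac{\la k\ra}4\int_{|x|<r}e^{r^2-|x|^2}|\phi_k|^2\le C_1\|x\phi_k\|_2^2\le C\la k\ra ,
\]
which proves \eqref{agmon}. By \eqref{agmon} and \eqref{sob}, $\|f\phi_k\|_2\le C_s\la k\ra^{1-s}|f|_s$ for all $f\in X^s$. The Cauchy--Schwarz inequality in $k$ gives \eqref{decouple}.
\end{proof}

The following lemma will be used to show that certain eigenvalues move with nonzero speed.

\begin{lemma}\label{overlap}
\textup{(i)} For each $\eps>0$ there is $\delta>0$ with the following property. Let $y\in L^2$ be a combination of modes with $k_1+k_2\ge1/\delta$ whose eigenvalues lie in one interval of length $\delta$. Then
\[
\|\phi_{(0,0,n)}y\|_2^2\le\eps\, q_{(0,0,n)}\|y\|_2^2\qquad\text{for all }n\ge0.
\]
Also, $q_{(0,0,n)}\asymp n^{-1/2}\log n$ for $n\ge2$.

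\textup{(ii)} There are $\kappa<1$ and $\delta_1>0$ such that $\|\phi_0y\|_2^2\le\kappa q_0\|y\|_2^2$ whenever $y\perp\phi_0$ is a combination of modes whose eigenvalues lie in one interval of length $\delta_1$.
\end{lemma}

\begin{proof}
Let $I_{nl}=\int h_n^2h_l^2$. Mehler's formula gives $\sum r^ns^lI_{nl}=[2\pi(1-r)(1-s)(1-rs)]^{-1/2}$. Hence
\[
I_{nl}=(2\pi)^{-1/2}\sum_{j\le\min(n,l)}d_jd_{n-j}d_{l-j},\qquad d_j=4^{-j}\binom{2j}j\asymp(1+j)^{-1/2}.
\]
It follows that $I_{nn}\asymp n^{-1/2}\log n$ for $n\ge2$, and that $I_{nl}\le C(1+n)^{-1/2}$ for $l\le n/2$. Using $I_{nl}^2\le I_{nn}I_{ll}$ for $l\ge n/2$, we get
\begin{equation}\label{Inl}
I_{nl}\le CI_{nn}\qquad\text{for all }n,l.
\end{equation}

(i) Let $\mathcal U=e^{-2\pi iH_\perp/\gamma_3}$. We claim that if unit vectors $f_j\in L^2(\R^2)$ tend weakly to $0$ and $\|\mathcal Uf_j-\zeta_jf_j\|_2\to0$ with $|\zeta_j|=1$, then $\|\varphi_0f_j\|_2\to0$.

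Let $\chi$ be the indicator of a disc and $D=-i\nabla$. We have $e^{itH_\perp}xe^{-itH_\perp}=A_tx+B_tD$ with $B_t=t\,\mathrm{Id}+O(t^2)$. If $B_t$ is invertible, then $\chi(x)\chi(A_tx+B_tD)$ is compact, since a quadratic phase conjugates it to $\chi(x)\chi(B_tD)$. The numbers $\nu_1,\nu_2,\gamma_3$ are rationally independent. By Kronecker's theorem, the classical flow of $H_\perp$ at any given time can be approximated by the flow at multiples of $2\pi/\gamma_3$. We do this for $M$ distinct small times and obtain integers $m_1,\dots,m_M$ such that the projections $P_r=\mathcal U^{-m_r}\chi\,\mathcal U^{m_r}$ have compact pairwise products. Then
\[
\sum_r\|P_rf_j\|_2^2\le\Big\|\sum_rP_rf_j\Big\|_2=\Big(\sum_r\|P_rf_j\|_2^2+o(1)\Big)^{1/2}.
\]
Since $\|P_rf_j\|_2=\|\chi f_j\|_2+o(1)$, we get $\limsup\|\chi f_j\|_2^2\le1/M$. As $M$ and the disc are arbitrary, the claim follows.

For $\delta<\gamma_3$, each planar index $i=(k_1,k_2)$ occurs in $y$ with only one value $k_3=l(i)$. Let $y_i$ be its coefficient. Each slice $f=y(\cdot,x_3)$ contains only indices with $k_1+k_2\ge1/\delta$, and $\|\mathcal Uf-\zeta f\|_2\le C\delta\|f\|_2$ for some $|\zeta|=1$. By the claim, $\|\varphi_0f\|_2^2\le o(1)\|f\|_2^2$ as $\delta\to0$, uniformly in $f$. Integrating in $x_3$,
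\[
\|\phi_{(0,0,n)}y\|_2^2\le o(1)\sum_i|y_i|^2I_{n,l(i)},
\]
and \eqref{Inl} gives (i).

(ii) We have $\|\phi_0\phi_k\|_2^2/q_0=d_{k_3}\varrho_{(k_1,k_2)}$, where $\varrho_i=\|\varphi_0\varphi_i\|_2^2/\|\varphi_0\|_4^4$. By the construction in Lemma \ref{normal},
\[
\int e^{-ix\cdot\xi}|\varphi_i|^2dx=\prod_{r=1}^2e^{-Q_r/2}\mathsf L_{i_r}(Q_r),\qquad Q_r=\tfrac12\big(G_{1r}^2\xi_1^2+(G^{-1})_{r2}^2\xi_2^2\big),
\]
where $\mathsf L_j$ are the Laguerre polynomials. Both forms $Q_r$ are positive definite. By Plancherel's theorem in polar coordinates, $\varrho_i$ is an average over $p=Q_1/(Q_1+Q_2)\in(0,1)$ of
\[
\int_0^\infty e^{-r}\mathsf L_{i_1}(pr)\mathsf L_{i_2}((1-p)r)\,dr=\binom{i_1+i_2}{i_1}(1-p)^{i_1}p^{i_2}.
\]
(Both sides have the generating function $(1-(1-p)s-pt)^{-1}$.) So $\varrho_i<1$ for $i\ne0$. Also $\varrho_i\to0$ as $|i|\to\infty$ by (i), and $d_l\le1/2$ for $l\ge1$. Therefore
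\[
\kappa_0=\sup_{k\ne0}\|\phi_0\phi_k\|_2^2/q_0<1 .
\]
Apply (i) with $\eps=(1-\kappa_0)/2$. For small $\delta_1$, Lemma \ref{arith}(i) shows that $y$ contains at most one mode with $k_1+k_2<1/\delta$. Splitting off this mode gives (ii) with $\kappa=\kappa_0+\eps$.
\end{proof}

\begin{lemma}\label{variation}
Let $M(t)=M_0+W(t)$ be self-adjoint for $t$ in an interval $I$, where $W$ is bounded and $C^1$ and $|I|\sup\|\dot W\|\le\eps/4$. Suppose that the spectrum of each $M(t)$ in $[-\eps,\eps]$ consists of at most $d$ eigenvalues, counted with multiplicity, and that their unit eigenvectors satisfy $\la\dot Wy,y\ra\ge\beta>0$. Then for $\tau\le\eps/4$, the set $\{t:\operatorname{dist}(0,\operatorname{spec}M(t))\le\tau\}$ is covered by $d$ intervals of length $2\tau/\beta$.
\end{lemma}

\begin{proof}
The ordered eigenvalues near $0$ are Lipschitz in $t$. One that enters $[-\tau,\tau]$ stays in $[-\eps/2,\eps/2]$ on all of $I$, so there are at most $d$ of them. By first order perturbation theory \cite{Kato}, their one-sided derivatives have the form $\la\dot Wy,y\ra$ with $y$ a unit eigenvector.
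\end{proof}

Finally we solve the truncated equation near a single mode. Let $P_\Lambda$ be the projection onto the modes in $\Lambda\subset\N^3$.

\begin{lemma}\label{single}
Let $\Lambda$ be finite, and let the $\lambda_j$, $j\in\Lambda$, have mutual distances at least $g\in(0,1]$. Let $k\in\Lambda$ and $\mu>0$, and put
\[
\phi=\phi_k,\qquad q=q_k,\qquad b=\|\phi\|_\infty,\qquad\delta=\mu b/g.
\]
If $\delta$ is small enough, there is a real-analytic map $m\mapsto(v_m,\omega_m)\in P_\Lambda X_\R\times\R$ on $[0,\mu]$, with $v_m\perp\phi$ and $\omega_0=\lambda_k$, such that $U=\sqrt m(\phi+v_m)$ solves
\begin{equation}\label{gal}
(H-\omega_m)U=P_\Lambda F(U).
\end{equation}
The following hold, with constants independent of $\Lambda,k,g,\mu$.
\begin{itemize}
\item[(i)] $\|v_m\|_{L^2\cap L^\infty}+\mu\|\partial_mv_m\|_{L^2\cap L^\infty}\le C\delta\sqrt q$ and $\partial_m\omega_m=-aq(1+O(\delta))$. In particular $\|U\|_\infty^2\le Cmb^2\le C\delta g$.
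\item[(ii)] For $\mathcal W=\cN^s$ or $\cN_\perp^s$, with $s\le S$ an integer, $\|\mathcal Wv_m\|_2\le C\delta\|\mathcal W\phi\|_2$ and $\|\mathcal WF(U)\|_2\le\sqrt m\|\mathcal W\phi\|_2$.
\item[(iii)] Let $\cL_0$ be self-adjoint on a closed subspace $Y\ni\phi$ of $X_\R$. Suppose that $\cL_0\phi=(\lambda_k-\omega_m)\phi$ and $\|\cL_0y\|_2\ge\frac g2\|y\|_2$ for $y\perp\phi$. For $m>0$, the compression of $\cL_0-F'(U)$ to $Y$ has an inverse of norm at most $C/(mq)$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $\sqrt q\le b\le C$. The $\ell^1$ norm of the coefficients controls the $L^2$ and $L^\infty$ norms, by \eqref{sup}. For complex $|m|\le2\mu$ and complex $v$ with $\|v\|_{\ell^1}\le\sqrt q$, consider the map
\[
v\mapsto m\sum_{j\in\Lambda\setminus\{k\}}\frac{\la F(\phi+v),\phi_j\ra}{\lambda_j-\lambda_k+e(v)}\,\phi_j,\qquad e(v)=m\la F(\phi+v),\phi\ra .
\]
On this ball, $F(\phi+v)$ has $L^2$ norm at most $Cb\sqrt q$ and Lipschitz constant at most $Cb^2$. Thus $|e(v)|\le g/2$. By the separation of the eigenvalues, division by the denominators has norm at most $C/g$ from $\ell^2$ to $\ell^1$, and its derivative in $e$ has norm at most $C/g^2$. So the map has values of norm at most $C\delta\sqrt q$ and Lipschitz constant at most $C\delta$. Its fixed point $v_m$ is holomorphic in $m$ and real for real $m$. Put $\omega_m=\lambda_k-e(v_m)$. Since
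\[
\int|\phi|^3|v_m|+|\phi|^2|v_m|^2+|\phi||v_m|^3\le C\delta q,
\]
we have $e(v_m)=amq(1+O(\delta))$ and
\begin{equation}\label{diag}
\lambda_k-\omega_m-\la F'(U)\phi,\phi\ra=-2amq(1+O(\delta)).
\end{equation}
Cauchy's estimates complete the proof of (i).

By \eqref{tame}, $\|\mathcal WF(\phi+v_m)\|_2\le Cb^2\|\mathcal W(\phi+v_m)\|_2$. Hence $\|\mathcal Wv_m\|_2\le C\delta\|\mathcal W(\phi+v_m)\|_2$, and (ii) follows.

For (iii), split $Y=\R\phi\oplus\phi^\perp$. The block on $\phi^\perp$ has an inverse of norm at most $4/g$. The off-diagonal block has norm at most $Cmb\sqrt q\le C\delta g$. So the Schur complement differs from \eqref{diag} by $O(m^2b^2q/g)=O(\delta mq)$. As $mq\le Cg$, this proves (iii).
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T2}}

Fix $c>0$ and a reference frequency $\omega_*$. We call a mode \emph{resonant} if $|\lambda_k-\omega_*|\le2$, and we write $u^r$ for the resonant part of $u$. For $|\omega-\omega_*|\le1$, let $R_\omega$ act as $(H-\omega)^{-1}$ on the nonresonant modes and as $0$ on the others. Its norm is at most $1$ on each $X^s$.

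Let $Z_L\subset X_\R$ be the closed span of the resonant modes with $\la k\ra>L$. Let $Y_L$ be its orthogonal complement in $X_\R$, and $\Pi_L$ the projection onto $Y_L$.

For $K\ge1$ put $\|y\|_{(K)}=|y|_1+K^3\|y\|_2$. By \eqref{tame} and \eqref{sob} there is $\eps_*>0$, independent of $K$, such that $\|f\|_\infty\le2\eps_*$ and $|f|_1\le K^{3/4}$ imply
\begin{equation}\label{half}
\|F'(f)y\|_2\le\tfrac12\|y\|_2,\qquad\|F'(f)y\|_{(K)}\le\tfrac12\|y\|_{(K)},\qquad |F(f)|_S\le\tfrac12|f|_S .
\end{equation}
For the second bound we used $|f|_1\|y\|_\infty\le C(K^3\|y\|_2)^{1/4}|y|_1^{3/4}$.

\begin{definition}
Let $K\ge(|\omega_*|+2)^2$ and $\eta=K^{-2+2\sigma}$. A \emph{$K$-family} consists of a number $L\in[1,\sqrt K]$, a closed interval $I\subset[\omega_*-1,\omega_*+1]$ of length $K^{-2+\sigma}$, and a map $I\ni\omega\mapsto u_\omega\in Y_L\cap X^S$, continuous in $X^1$, such that each $u=u_\omega$ satisfies:
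\begin{itemize}
\item[(F1)] $\eta\le c-\|u\|_2^2\le2\eta$;
\item[(F2)] $|u|_S\le K^{S/2}$ and $\|u\|_\infty\le\eps_*-K^{-1/2}$;
\item[(F3)] $|(H-\omega)u-F(u)|_1\le K^{-100}$;
\item[(F4)] $\|uz\|_2\le K^{-100}\|z\|_2$ for $z\in Z_L$;
\item[(F5)] the compression of $H-\omega-F'(u)$ to $Y_L$ has an inverse of norm at most $K^2$.
\end{itemize}
\end{definition}

By interpolation, $|u_\omega|_s\le CK^{s/2}$ for $0\le s\le S$, and $u_\omega$ is continuous in $X^2$. In the next two propositions, the constants and the threshold $K_*$ may depend on an upper bound for $c$. They do not depend on $\omega_*$.

\begin{proposition}\label{step}
There is $K_*$ such that every $K$-family with $K\ge K_*$ gives rise to two $K^{500}$-families, defined on disjoint subintervals of $I$. Each new family $u'_\omega$ satisfies
\begin{equation}\label{incr}
|u'_\omega-u_\omega|_s\le CK^{s-1+\sigma},\qquad0\le s\le1 .
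\end{equation}
\end{proposition}

\begin{proof}
Put $K'=K^{500}$ and $L'=K^{1+\sigma}$. We construct one new family in the interior of each half of $I$.

\emph{Step 1: the new mode.} By Lemma \ref{arith}(ii), the middle third of the chosen half contains some $\lambda_k$ with $\la k\ra\le K$ and $k_3\ge K/C$. By Lemma \ref{arith}(i) and \eqref{sup}, Lemma \ref{single} applies with
\[
\Lambda=\{j:\la j\ra\le L'\},\qquad g=K^{-2-3\sigma},\qquad\mu=3\eta,\qquad\delta\le CK^{5\sigma-1/12}=CK^{-1/30}.
\]
The map $m\mapsto\omega_m$ is a diffeomorphism from $[\eta/2,3\eta]$ onto an interval $I_1$ within distance $C\delta g$ of $\lambda_k$. So $I_1$ lies in the interior of the chosen half, and
\begin{equation}\label{gap}
|\lambda_j-\omega|\ge g/2\qquad\text{for }\omega\in I_1,\ j\in\Lambda\setminus\{k\}.
\end{equation}
From now on $\omega\in I_1$, and $U$ is the corresponding solution of \eqref{gal}. By Lemma \ref{single}(ii) and interpolation, $U$ and its residual $r=(H-\omega)U-F(U)$ satisfy
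\begin{equation}\label{Ubound}
|U|_s\le CK^{s-1+\sigma}\quad(0\le s\le S),\qquad |r|_1\le(L')^{1-S}K^S\le K^{-10^5}.
\end{equation}

\emph{Step 2: $U$ is negligible near the origin.} Let $s=3000$ and $\rho_0=K^{1/3}$, so that $|\omega|\le\rho_0^2$. With $B_\rho=\{|x|<\rho\}$, put
\[
M_1=\sup_{\rho\ge\rho_0}\rho^{-2s}\|U\|_{L^2(B_\rho)},\qquad M_2=\|(\rho_0^2+\cN)^{-s}U\|_2 .
\]
Let $\chi$ be a standard cutoff, equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. Test the equation $(H-\omega)U=F(U)+r$ with $\chi^2U$. By \eqref{lower},
\[
\|\nabla(\chi U)\|_2\le C\rho\|U\|_{L^2(B_{2\rho})}+C\|r\|_2 .
\]
By \eqref{equiv}, the operator $(\rho_0^2+\cN)^s\chi(1-\rho^{-2}\Delta)^{-s}$ has norm at most $C\rho^{2s}$, and so does its adjoint. Hence, for any $\eps\in(0,1)$,
\begin{align*}
\|\chi U\|_2&\le\eps\rho^{-1}\|\nabla(\chi U)\|_2+C_\eps\|(1-\rho^{-2}\Delta)^{-s}\chi U\|_2\\
&\le C\eps\|U\|_{L^2(B_{2\rho})}+C\|r\|_2+C_\eps\rho^{2s}M_2 .
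\end{align*}
For small $\eps$ this gives $M_1\le C(M_2+\|r\|_2)$.

In the other direction, \eqref{equiv} and duality give $\|(\rho_0^2+\cN)^{-s}f\|_2\le C\|(\rho_0^2+|x|^2)^{-s}f\|_2$. Using \eqref{gal} and \eqref{gap}, and cutting $B_K\setminus B_{\rho_0}$ into dyadic shells, we get
\[
M_2\le CK^{-s}+Cg^{-1}\|U\|_\infty^2\|(\rho_0^2+|x|^2)^{-s}U\|_2\le CK^{-s}+C\delta(\log K)M_1 .
\]
Therefore $M_1\le CK^{-s}$, and $\|U\|_{L^2(B_{\rho_0})}\le CK^{-1000}$.

Outside $B_{\rho_0}$, the $L^2$ and $L^\infty$ norms of $u=u_\omega$ are at most $C\rho_0^{2-2S}K^{S/2}\le K^{-1000}$. Thus $|\la u,U\ra|+\|uU\|_2\le CK^{-1000}$. Since $|uU|_2+|u\bar U|_2\le CK^3$, interpolation gives $|uU|_1+|u\bar U|_1\le K^{-400}$. Consequently $\tilde u=u+U\in Y_{L'}$ satisfies
\begin{equation}\label{glue}
|(H-\omega)\tilde u-F(\tilde u)|_1\le2K^{-100},\qquad\|F'(\tilde u)-F'(u)-F'(U)\|\le K^{-100}.
\end{equation}
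Also $\|\tilde u\|_\infty\le\eps_*$ and $|\tilde u|_1\le CK^{1/2}$, so \eqref{half} applies near $\tilde u$.

\emph{Step 3: the linearized operator.} Let $\cL$ be the compression of $H-\omega-F'(\tilde u)$ to
\[
Y_{L'}=Y_L\oplus Z',\qquad Z'=Z_L\cap Y_{L'}.
\]
Note that $\phi_k\in Z'$. Let $\cL_0$ be the direct sum of the operator in (F5) and of $H-\omega$ on $Z'$. By (F4) and \eqref{glue},
\[
\cL=\cL_0-\Pi_{L'}F'(U)+O(K^{-100}).
\]
By (F5) and \eqref{gap}, Lemma \ref{single}(iii) applies to $\cL_0$. Since $mq_k\ge C^{-1}K^{-7/2}$, we obtain $\|\cL^{-1}\|\le K^4$ on $L^2$.

Now let $\cL y=f\in X^1$. Then $y=y^r+R_\omega f+R_\omega F'(\tilde u)y$ and $|y^r|_1\le L'\|y\|_2$. By \eqref{half}, the Neumann series for this equation converges both in $L^2$ and in $\|\cdot\|_{(K)}$. Hence
\begin{equation}\label{inv}
|\cL^{-1}f|_1\le2\|y^r\|_{(K)}+2\|f\|_{(K)}\le K^8|f|_1 .
\end{equation}

\emph{Step 4: the correction.} By \eqref{glue}, \eqref{inv} and the algebra property of $X^1$, the map
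\[
w\mapsto\cL^{-1}\Pi_{L'}\big(F(\tilde u+w)-F'(\tilde u)w-(H-\omega)\tilde u\big)
\]
is a contraction of the ball $|w|_1\le K^{-90}$ in $Y_{L'}\cap X^1$. It depends continuously on $\omega$. Let $w$ be its fixed point and $u'=\tilde u+w$. Then $u'$ is continuous in $\omega$ with values in $X^1$, it satisfies \eqref{incr}, and
\begin{equation}\label{proj}
(H-\omega)u'=\Pi_{L'}F(u').
\end{equation}
The compression of $H-\omega-F'(u')$ to $Y_{L'}$ has an inverse of norm at most $2K^4$. This gives (F5) for $K'$. The second part of (F2) holds because $\|U+w\|_\infty\le CK^{-1}$.

\emph{Step 5: regularity.} By \eqref{proj}, $u'$ is a fixed point of $\Phi(f)=(u')^r+R_\omega F(f)$. By \eqref{half}, $\Phi$ contracts a small $\|\cdot\|_{(K)}$-ball around $u'$, and on that ball $|\Phi(f)|_S\le|(u')^r|_S+\frac12|f|_S$. The function $(u')^r$ has finitely many modes. Iterating $\Phi$ from a Schwartz function in the ball, we get
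\[
|u'|_S\le2|(u')^r|_S<\infty .
\]

Put $K_1=K^{1+\sigma/2}$. For $|x|^2\ge\theta K_1$, \eqref{sob} gives
\[
|u'(x)|\le CK_1^{1-S}|\tilde u|_S+C|w|_1\le CK^{-90}.
\]
A resonant mode with $\la j\ra>K_1$ is remote and differs from $\phi_k$. If also $\la j\ra\le L'$, then \eqref{proj}, \eqref{gap} and \eqref{agmon} give
\[
|\la u',\phi_j\ra|\le\frac2g|\la F(u'),\phi_j\ra|\le CK^3\big(K^{-180}\la j\ra^{-S}|u'|_S+e^{-\theta\la j\ra}\big).
\]
There are at most $K^4$ such modes. So $|(u')^r|_S\le CK_1^S+\frac14|u'|_S$, and therefore
\[
|u'|_S\le CK_1^S .
\]
This completes (F2). The residual of $u'$ is $-(1-\Pi_{L'})F(u')$. By \eqref{half} and \eqref{decouple}, the quantities in (F3) and (F4) are at most
\[
C(L')^{3-S}K_1^S\le CK^{4-\sigma S/2}\le(K')^{-100}.
\]

\emph{Step 6: the mass.} By Steps 2 and 4,
\[
\|u'_\omega\|_2^2=\|u_\omega\|_2^2+m(1+O(\delta))+O(K^{-90}).
\]
By (F1), the deficit $c-\|u'_\omega\|_2^2$ is at least $\eta/3$ at the endpoint $m=\eta/2$ and is negative at the endpoint $m=3\eta$. Subtract the equations \eqref{proj} at $\omega$ and $\omega_1$, and use the continuity of $u'$ in $L^\infty$. As $\omega_1\to\omega$,
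\[
\|u'_{\omega_1}-u'_\omega\|_2\le2K^4\Big(|\omega_1-\omega|\,\|u'_{\omega_1}\|_2+o\big(\|u'_{\omega_1}-u'_\omega\|_2\big)\Big).
\]
So the deficit is Lipschitz on $I_1$ with constant at most $K^5=(K')^\sigma$. Let $\eta'=(K')^{-2+2\sigma}$, and choose a point where the deficit equals $\frac32\eta'$. The interval of length $(K')^{-2+\sigma}$ centered at this point lies in $I_1$, and (F1) holds on it for $K'$.
\end{proof}

\begin{proposition}\label{limit}
For every $K$-family with $K\ge K_*$ there is a Cantor set $\mathcal C\subset I$ such that, for each $\omega\in\mathcal C$, equation \eqref{SW} has a solution $u\in S(c)\cap L^\infty$ with $\|u-u_\omega\|_\Sigma\le CK^{-1/2+\sigma}$.
\end{proposition}

\begin{proof}
Iterating Proposition \ref{step} gives a binary tree of nested closed intervals. The intervals at each level are disjoint, and their lengths tend to $0$. The branches therefore determine a Cantor set $\mathcal C$. Let $\omega\in\mathcal C$. By \eqref{incr}, the values at $\omega$ of the families along its branch converge in $X^{9/10}\subset\Sigma\cap L^\infty$, and the limit obeys the stated bound. The limit has mass $c$ by (F1), and it solves \eqref{SW} by (F3).
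\end{proof}

It remains to find a first family.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Here constants may depend on $c$, and $o(1)$ refers to $n\to\infty$. Let $k=(0,0,n)$ and $\omega_*=\lambda_k$. Then $b\le Cn^{-1/12}$ and $q\ge C^{-1}n^{-1/2}$. By Lemma \ref{arith}(i), Lemma \ref{single} applies with
\[
\Lambda=\{j:j_1+j_2\le n^{1/100},\ \la j\ra\le n^2\},\qquad g=n^{-3/100},\qquad\mu=2c,\qquad\delta\le n^{-1/20}.
\]
We parametrize the resulting functions $U$ by $\omega$. We claim that on a suitable interval they form a $K$-family with $L=n^2$ and $K=n^{1000}$.

We have $|U|_S\le Cn^S$ and $\|U\|_\infty=o(1)$, so (F2) holds. Resonant modes with $\la j\ra>n^2$ are remote, so \eqref{decouple} gives (F4). Lemma \ref{single}(ii), used with both $\cN_\perp$ and $\cN$, shows that the residual $r=-(1-P_\Lambda)F(U)$ satisfies
\[
\|r\|_2\le C(n^{-S/100}+n^{-S})\le CK^{-1000},\qquad|r|_2\le Cn^2 .
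\]
Interpolation gives (F3). Finally, $\partial_m\|U\|_2^2=1+o(1)$. Hence (F1) holds on a frequency interval $I_0$ with $|I_0|\asymp\eta q$, and $m=c+o(1)$ on it.

To obtain (F5), let $\cL_\omega$ be the compression of $H-\omega-F'(U)$ to $Y_L$. Since $\|F'(U)\|=o(1)$, its spectrum in $[-\frac12,\frac12]$ consists of at most $n^6$ eigenvalues. Suppose that $\omega\in I_0$ and $\cL_\omega y=ey$, with $\|y\|_2=1$ and $|e|\le1/n$. We show that
\begin{equation}\label{smallov}
\|\phi y\|_2=o(\sqrt q).
\end{equation}
Write $y=t\phi+y_1+y_2$, where $y_1$ contains the modes $j\ne k$ with $|\lambda_j-\lambda_k|\le b$, and $y_2$ contains those with $|\lambda_j-\lambda_k|>b$. By Lemma \ref{arith}(i), the modes of $y_1$ have $j_1+j_2\to\infty$. So $\|\phi y_1\|_2=o(\sqrt q)$ by Lemma \ref{overlap}(i). Since $|\omega+e-\lambda_k|\le Cq\le b/2$, the eigenvalue equation gives
\[
\|y_2\|_2\le\frac2b\|F'(U)y\|_2\le C(\|\phi y\|_2+\sqrt q)\le C(\|\phi y_2\|_2+\sqrt q).
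\]
As $\|\phi y_2\|_2\le b\|y_2\|_2$, it follows that $\|\phi y_2\|_2=o(\sqrt q)$. Now test the eigenvalue equation with $\phi$. By \eqref{diag} and $e=o(q)$,
\[
q|t|\le C|\la F'(U)(y_1+y_2),\phi\ra|\le C\sqrt q\,\|\phi(y_1+y_2)\|_2=o(q).
\]
This proves \eqref{smallov}.

By Lemma \ref{single}(i), $|\partial_\omega U^2|+|\partial_\omega|U|^2|\le C(|\phi|^2/q+\delta^2)$ pointwise. So $\|\partial_\omega\cL_\omega\|\le n$, and \eqref{smallov} gives
\[
\la\partial_\omega\cL_\omega\,y,y\ra=-1+o(1).
\]
Apply Lemma \ref{variation} to $-\cL_\omega$ with $\eps=1/n$ and $\tau=K^{-2}$. It shows that (F5) holds on $I_0$ outside $n^6$ intervals of length $4K^{-2}$. Since $|I_0|\ge n^9K^{-2+\sigma}$, a closed interval of length $K^{-2+\sigma}$ remains. This proves the claim.

Proposition \ref{limit} now gives the solutions, and Lemma \ref{single}(i) gives their asymptotics.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
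Let $\omega_*=\lambda_0$, $L=c^{-1/4}$ and $K=c^{-2}$. Apply Lemma \ref{single} with
\[
k=0,\qquad\Lambda=\{j:\la j\ra\le L\},\qquad g=c^{3/4},\qquad\mu=2c,\qquad\delta\le Cc^{1/4}.
\]
Then $|U|_S\le C\sqrt c$, so (F2) holds. The quantities in (F3) and (F4) are at most $CL^{3-S}$, by Lemma \ref{single}(ii) and \eqref{decouple}. Condition (F1) holds on a frequency interval of length comparable to $\eta$, on which $m=c(1+O(\delta))$. Lemma \ref{single}(iii), with $\cL_0=H-\omega$ on $Y_L$, bounds the inverse in (F5) by $C/c$. So we have a $K$-family. Since $|v_m|_1\le C\delta$ and $K^{-1/2+\sigma}\le c^{3/4}$, the theorem follows from Proposition \ref{limit} and Lemma \ref{single}(i).
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $\omega_*=\lambda_0$. We first construct the waves.

\begin{proposition}\label{branch}
There is a $C^1$ map $m\mapsto(v_m,\omega_m)\in(X^S\cap X_\R)\times\R$, defined near $0$, with $v_m\perp\phi_0$, $v_0=0$, $\omega_0=\lambda_0$ and $\partial_m\omega_m=-aq_0+O(m)$. For all $m\in(0,\mu]$ outside a set of measure $O(\mu^2)$, the function $u=\sqrt m(\phi_0+v_m)$ is a Schwartz solution of \eqref{SW} with $\omega=\omega_m$.
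\end{proposition}

\begin{proof}
Choose $c_1\in(0,1)$ such that $|\lambda_k-\lambda_0|\ge2c_1\la k\ra^{-3}$ for $k\ne0$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. Define $\tilde R_\omega\phi_0=0$ and
\[
\tilde R_\omega\phi_k=\frac{1-\chi\big(\la k\ra^{10}(\lambda_k-\omega)/c_1\big)}{\lambda_k-\omega}\,\phi_k,\qquad k\ne0.
\]
For $|\omega-\lambda_0|\le1$, these multipliers and their first two derivatives in $\omega$ are $O(\la k\ra^{30})$. On the nonresonant modes they are $O(1)$. All but finitely many resonant modes are remote. For a remote mode, \eqref{agmon}, \eqref{equiv} and \eqref{sob} give
\begin{equation}\label{tri}
|\la f_1f_2f_3,\phi_k\ra|\le C_s\la k\ra^{2-3s}|f_1|_s|f_2|_s|f_3|_s .
\end{equation}
Hence $(\omega,f)\mapsto\tilde R_\omega F(f)$ is $C^1$ from $(\lambda_0-1,\lambda_0+1)\times X^S$ to $X^S$, with no loss of regularity. The implicit function theorem solves
\[
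v=m\tilde R_\omega F(\phi_0+v),\qquad\omega=\lambda_0-m\la F(\phi_0+v),\phi_0\ra
\]
near $m=0$ and gives the required map.

The function $u$ solves \eqref{SW} if $|\lambda_k-\omega_m|\ge c_1\la k\ra^{-10}$ for all $k\ne0$. For $m\le\mu$ this can fail only when $\la k\ra\ge\mu^{-1/3}/C$. Summing over such $k$, we see that the exceptional set has measure $O(\mu^{7/3})$.

Suppose that $m$ is not exceptional and that $u\in X^s$ for an integer $s\ge S$. By \eqref{tri}, the part of $u$ with $|\lambda_k-\omega|\le W$ lies in $X^{s+1}$ for every $W$. On the other modes, $(H-\omega)^{-1}$ has norm at most $1/W$. For large $W$, the iteration at the start of Step 5 in the proof of Proposition \ref{step} therefore contracts in $X^1$ and stays bounded in $X^{s+1}$. So $u\in X^{s+1}$, and by induction $u$ is a Schwartz function.
\end{proof}

Next we remove the zero mode that comes from phase invariance. In the variables $\alpha=\zeta$ and $\beta=\check{\bar\zeta}$, the operator $\mathcal B$ becomes $J\cM$, where
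\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\cM=\begin{pmatrix}A&-B\\-B&A\end{pmatrix},\qquad A=H-\omega-2a|u|^2,\qquad Bf=au^2\check f .
\]
The operator $\cM$ is self-adjoint. If $u$ solves \eqref{SW}, then $\cM(u,-u)=0$, and the range of $J\cM$ is orthogonal to $(u,u)$. So $J\cM$ is block triangular with respect to
\[
\mathbb C(u,-u)\oplus(u^\perp\times u^\perp)\oplus\mathbb C(u,u),
\]
and its first and last diagonal entries vanish. It suffices to study the middle block.

Let $p=\phi_0+u/\|u\|_2$. The reflection $Tf=f-2\|p\|_2^{-2}\la f,p\ra p$ maps $\phi_0^\perp$ unitarily onto $u^\perp$. It transports the compression of $\cM$ to an operator
\[
\cM_m=\operatorname{diag}(H-\omega_m,H-\omega_m)-\cV_m\qquad\text{on }\mathcal H=\phi_0^\perp\times\phi_0^\perp ,
\]
which is defined for all small $m$. For $f\perp\phi_0$ we have $Tf=f+\la f,p_1\ra p$, where $p_1$ is a multiple of $v_m$. Both $p_1$ and $(H-\omega_m)p$ are $C^1$ in $m$ with values in $X^{S-1}$, and both vanish at $m=0$. So transporting $H-\omega_m$ adds a finite rank term of norm $O(m^2)$, whose derivative is $O(m)$. Therefore $\cV_m$ is bounded, self-adjoint and $C^1$ in $m$, with $\|\cV_m\|\le Cm$. For unit vectors $\psi=(\alpha,\beta)\in\mathcal H$,
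\begin{equation}\label{Vdot}
\la\partial_m\cV_m\psi,\psi\ra=2a\int|\phi_0|^2(|\alpha|^2+|\beta|^2)+O(\|\alpha\|_2\|\beta\|_2+m).
\end{equation}

Fix a small $\mu$, let $m\in(0,\mu]$, and set
\[
\eps_0=\sqrt\mu,\qquad\eps_{j+1}=\eps_j^{10},\qquad K_j=\eps_j^{-1/100},\qquad\tau_j=\mu^{1/4}+2\sum_{i<j}\eps_i\le2\mu^{1/4}.
\]
Let $P_j$ be the projection in $\mathcal H$ that deletes from both components the remote modes with $\la k\ra>K_j$. A mode that is kept satisfies
\begin{equation}\label{kept}
\la k\ra\le\max(K_j,\lambda_k/\theta).
\end{equation}
By \eqref{decouple} and the regularity of the finite rank terms,
\begin{equation}\label{Vtail}
\|\cV_m(1-P_j)\|\le CK_j^{3-S}\le\eps_j^{100}.
\end{equation}
For $E\in\R$, let $\cM_j(m,E)$ be the compression of $\cM_m-EJ$ to $P_j\mathcal H$. Exchanging the two components turns it into $\cM_j(m,-E)$.

A vector $\psi=(\alpha,\beta)$ has \emph{type $+$} at level $j$ if $\|\beta\|_2\le\tau_j\|\psi\|$, and \emph{type $-$} if $\|\alpha\|_2\le\tau_j\|\psi\|$. We say that $m$ is \emph{$j$-good} if, for every real $E$, every $\psi$ with $\|\cM_j(m,E)\psi\|\le\eps_j\|\psi\|$ has type $+$ or type $-$ at level $j$.

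\begin{proposition}\label{good}
For small $\mu$, every $m\in(0,\mu]$ outside a set of measure $O(\mu^2)$ is $j$-good for all $j\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: every $m$ is $0$-good.} Let $\psi$ be a unit vector with $\|\cM_0(m,E)\psi\|\le\eps_0$, where $\cM_0(m,E)$ is the compression at level $0$. Then
\[
\|(H-\lambda_0-E)\alpha\|_2\le2\eps_0,\qquad\|(H-\lambda_0+E)\beta\|_2\le2\eps_0 .
\]
Suppose that both components have norm greater than $\tau_0=\sqrt{\eps_0}$. Then there are kept modes $k,k'\ne0$ whose eigenvalues are within $2\sqrt{\eps_0}$ of $\lambda_0+E$ and $\lambda_0-E$, respectively. One of these eigenvalues is at most $\lambda_0+1$, so that mode has size at most $K_0$ by \eqref{kept}. Hence $|E|\le CK_0$, and both modes have size at most $CK_0$. Then $|\lambda_{k+k'}-\lambda_0|\le4K_0^{-50}$ contradicts \eqref{D}.

\emph{Step 2: from $j$ to $j+1$.} Call a remote mode \emph{new} if $K_j<\la k\ra\le K_{j+1}$. For a new mode put $M_k(m)=\cM_j(m,\omega_m-\lambda_k)$. We discard a $j$-good $m$ in either of two cases:
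\begin{itemize}
\item[(a)] $|\lambda_k+\lambda_{k'}-2\omega_m|\le\eps_j^8$ for some new $k,k'$;
\item[(b)] $\|M_k(m)\psi_0\|\le\eps_j^8$ for some new $k$ and some unit vector $\psi_0$ of type $+$ at level $j$.
\end{itemize}
Suppose that $m$ is $j$-good and not discarded. Let $\psi$ be a unit vector with $\|\cM_{j+1}(m,E)\psi\|\le\eps_j^{10}$. By \eqref{Vtail}, $\|\mathcal D\psi\|\le2\eps_j^{10}$, where $\mathcal D$ is the direct sum of $\cM_j(m,E)$ and of $\operatorname{diag}(H-\omega_m-E,H-\omega_m+E)$ on the new modes. So $\psi$ is within $2\eps_j$ of the spectral subspace $N$ of $\mathcal D$ for $[-\eps_j^9,\eps_j^9]$.

The space $N$ is the orthogonal sum of a subspace $N_0\subset P_j\mathcal H$ and the span of some new vectors $(\phi_k,0)$ and $(0,\phi_k)$. All vectors of $N_0$ have the same type, because $m$ is $j$-good and the unit sphere of $N_0$ is connected. Suppose that a new vector $(0,\phi_k)$ occurs, so that $|E-\omega_m+\lambda_k|\le\eps_j^9$. Since (a) fails, no new vector $(\phi_{k'},0)$ occurs. Since (b) fails, $N_0$ is trivial or of type $-$. Exchanging the components gives the corresponding statement when a new vector $(\phi_k,0)$ occurs. In every case, all of $N$ has one type at level $j$. Hence $\psi$ has a type at level $j+1$, and $m$ is $(j+1)$-good.

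\emph{Step 3: the discarded set.} Since $|\partial_m\omega_m|\ge1/C$, case (a) removes a set of measure at most $CK_{j+1}^6\eps_j^8$. For case (b), fix a new $k$. On $P_j\mathcal H$,
\[
M_k(m)=\operatorname{diag}(H+\lambda_k-2\omega_m,\ H-\lambda_k)-P_j\cV_mP_j,\qquad\|\partial_mM_k\|\le C .
\]
By \eqref{kept}, the spectrum of $M_k(m)$ in $[-\frac12,\frac12]$ consists of at most $CK_{j+1}^3$ eigenvalues.

Let $m_0$ be a $j$-good value at which (b) holds for this $k$ and some $\psi_0$. Let $|m-m_0|\le\eps_j^2$, and let $\psi=(\alpha,\beta)$ be a unit eigenvector of $M_k(m)$ with eigenvalue in $[-\eps_j/4,\eps_j/4]$. Then $\|M_k(m_0)\psi\|\le\eps_j/3$, so $\psi$ has a type. The type is $+$, since otherwise $\psi+\psi_0$ would show that $m_0$ is not $j$-good. Thus, as $\mu\to0$,
\[
\|\beta\|_2=o(1),\qquad\|(H+\lambda_k-2\omega_m)\alpha\|_2=o(1),
\]
uniformly in $j$ and $k$. Up to an error $o(1)$ in $L^2$, Lemma \ref{overlap}(ii) applies to $\alpha$. With \eqref{Vdot} we get
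\[
\frac1a\la\partial_mM_k\,\psi,\psi\ra=2q_0-2\|\phi_0\alpha\|_2^2+o(1)\ge(1-\kappa)q_0 .
\]
By Lemma \ref{variation}, applied to $\operatorname{sign}(a)M_k$, the values discarded within $\eps_j^2$ of $m_0$ lie in a set of measure at most $CK_{j+1}^3\eps_j^8$. At most $C\eps_j^{-2}$ such neighborhoods are needed, and there are at most $K_{j+1}^3$ new modes. Since $K_{j+1}=\eps_j^{-1/10}$, level $j$ removes a set of measure at most
\[
CK_{j+1}^6\eps_j^6\le\eps_j^5 .
\]
The sum over $j$ is $O(\mu^{5/2})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Let $m\in(0,\mu]$ avoid the exceptional sets of Propositions \ref{branch} and \ref{good}. The operator $J\cM_m$ differs from a self-adjoint operator by $J\cV_m$, so its spectrum lies in $|\operatorname{Im}z|\le C\mu$. Suppose that the spectrum is not real. Then it has a nonreal boundary point $z$, and such a point is an approximate eigenvalue. So there are unit vectors $\psi_n=(\alpha_n,\beta_n)$ with
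\[
(\cM_m-zJ)\psi_n\to0 .
\]
Taking the imaginary part of the product with $\psi_n$, we find that $\|\alpha_n\|_2^2$ and $\|\beta_n\|_2^2$ both tend to $\frac12$.

Choose $j$ with $\eps_{j+1}<4|\operatorname{Im}z|\le\eps_j$. Apply $1-P_j$ and $P_j$ to the relation above and use \eqref{Vtail}. For large $n$,
\[
\|(1-P_j)\psi_n\|\le\frac{2\eps_j^{100}}{|\operatorname{Im}z|}\le\eps_j,\qquad
\|\cM_j(m,\operatorname{Re}z)P_j\psi_n\|\le|\operatorname{Im}z|+2\eps_j^{100}\le\frac{\eps_j}2 .
\]
Since $m$ is $j$-good, $P_j\psi_n$ has type $+$ or $-$. This is impossible, because both of its components have norm close to $1/\sqrt2$. Hence the wave is spectrally stable.

Finally, the mass $c=m(1+\|v_m\|_2^2)=m+O(m^3)$ is a $C^1$ change of parameter near $0$. For each small dyadic $\mu$, keep the nonexceptional $m\in(\mu/2,\mu]$, and let $\mathcal G$ be the set of the corresponding masses. The measure estimate and the asymptotics follow from Propositions \ref{branch} and \ref{good}.
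\end{proof}

\end{document}
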